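\documentclass[aps,prc,twocolumn,floatfix,10pt]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\tot}[1]{\langle\!\langle #1\rangle\!\rangle}
\newcommand{\sNN}{\sqrt{s_{\rm NN}}}

\begin{document}

\title{Optimal bounds on attractive and repulsive interactions from proton
fluctuations in the van der Waals hadron resonance gas model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Existing estimates of baryon attraction and repulsion from proton number
fluctuations depend on a model of the fireball. We remove this dependence for
the first three cumulants. From the scaled variance $\omega=\sigma^2/M$ and the
skewness ratio $s=S\sigma$ we form an index $I\ge1$, equal to
$\omega+\sqrt{\omega^2-s}$ in the case of main interest. We prove that the
measured index cannot exceed the largest local one. This holds for large systems
with any equation of state, any density, temperature and acceptance profiles, and
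global, local or no baryon number conservation. In the van der Waals hadron
resonance gas (VDWHRG) model it gives $an/T\ge(1-1/I)/2$ somewhere in the
fireball, whatever the excluded volume, and no better bound follows from the two
ratios. An optimal bound on the repulsion follows when the total number of
baryons and antibaryons is known and conservation is global. We also show that
$\kappa\sigma^2\ge-\frac{25}{16}(1+\sqrt5)\,\omega^3$ for the baryons in every
VDWHRG state. With the variance recently extracted at $\sNN=19.6$~GeV, the model
then gives $\chi_4^B/\chi_2^B>-2.9$ for all parameter values, compared with the
extracted $-33\pm14$. Volume fluctuations must be subtracted before the bounds
are applied.
\end{abstract}

\maketitle

\section{Introduction}

The beam energy scan (BES) at RHIC probes strongly interacting matter at baryon
densities beyond the reach of direct lattice calculations. The transition is a
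crossover at zero baryon chemical potential~\cite{Aoki} and may have a critical
point (CP) at higher density. Higher cumulants of the proton number are expected
to respond to a CP~\cite{Stephanov}, and the STAR collaboration has measured them
over a wide range of energies~\cite{STAR14,STAR21,STAR25,STAR3}. A CP of
liquid-gas type arises from attraction between the constituents. It is therefore
important to know how much attraction the data require.

The VDWHRG model~\cite{VGS} has one parameter for attraction, $a$, and one for
repulsion, $b$. Samanta and Mohanty~\cite{SM} fitted both to the net-proton data
of Ref.~\cite{STAR14}. Their fit to $S\sigma$ and $\kappa\sigma^2$ gave an
enhanced attraction at $\sNN=19.6$ and 27~GeV. It assumed a uniform grand
canonical source.

Later work has included flow and baryon number conservation. Vovchenko, Koch and
Shen~\cite{VKS} combined hydrodynamics with excluded volume and found possible
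signs of attraction below 20~GeV. Friman, Redlich and Rustamov~\cite{FRR}
introduced phenomenological attractive and repulsive correlations in rapidity.
Most recently, Pihan {\it et al.}~\cite{Pihan} extracted the baryon
susceptibilities from the BES data. Their result is conditional on a fixed
hydrodynamic hypersurface, on susceptibility ratios that are uniform over it, and
on global conservation. These assumptions matter. The antiproton data have raised
doubts about a single-fluid description~\cite{BKV}, and local conservation would
change the extracted values~\cite{Pihan}.

In the present work we consider all fireballs at once. We determine exactly which
values of the proton $\sigma^2/M$ and $S\sigma$ can be produced with a given
maximal attraction. This yields the smallest attraction compatible with the data,
without a hydrodynamic calculation and without assuming uniformity or a
conservation volume. To our knowledge such a bound has not been given before.

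Section~\ref{sec:model} describes the VDWHRG model and the class of fireballs.
Section~\ref{sec:obs} gives the observables. In Sec.~\ref{sec:bounds} we prove
the bounds and compare with published results. Section~\ref{sec:sum} is a
summary.

\section{Model}\label{sec:model}

\subsection{VDWHRG model}

Baryons interact with baryons, and antibaryons with antibaryons, with the same
$a,b\ge0$ for all species~\cite{VGS}. We use Boltzmann statistics. The pressure of
baryons of total density $n$ is
\begin{equation}
p=\frac{nT}{1-bn}-an^2,\qquad b=\frac{16\pi}{3}r^3,
\end{equation}
where $r$ is the hard-core radius. Antibaryons, of density $\bar n$, obey the same
equation. We define
\begin{gather}
u=\frac{an}{T},\qquad \eta=bn,\qquad z=\frac1{1-\eta}\ge1,\nonumber\\
\Delta=(z-1)^2(2z+1)=1-z^2(3-2z).
\end{gather}
Let $\omega$, $s$ and $k$ be the grand canonical values of $\sigma^2/M$, $S\sigma$
and $\kappa\sigma^2$ for the number of baryons. They are~\cite{VPAG}
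\begin{align}
\omega&=\frac1{z^2-2u},\qquad s=\omega^2(1-\Delta),\label{eq:ws}\\
k&=3s^2-2\omega s-6\omega^3z^2(z-1)^2.\label{eq:k}
\end{align}
These follow from $1/\omega=T^{-1}\partial p/\partial n$,
$s=\partial(n\omega)/\partial n$ and $k=\partial(n\omega s)/\partial n$ at fixed
$T$. We admit every locally stable state ($\omega>0$), including metastable ones.
Excluding some states cannot invalidate the inequalities below.

\subsection{Fireball}\label{sec:fireball}

As in Refs.~\cite{VKS,Pihan}, the freeze-out hypersurface is divided into cells
that are independent in the grand canonical ensemble. Cell $i$ holds on average
$N_i$ baryons, with ratios $\omega_i>0$ and $s_i$. The antibaryons are counted as
separate cells. The densities, the temperature, and even $a$ and $b$ may vary
arbitrarily from cell to cell.

Each baryon of cell $i$ ends up as an accepted proton independently, with
probability $\alpha_i\le q$. This probability includes flow, kinematic cuts,
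decays, isospin randomization~\cite{KA} and any independent rescattering. The
choice $q=1$ is always allowed. If at most half of the baryons of any cell become
protons, one may take $q=1/2$. We do not assume that the $\alpha_i$ are known.

The cells are grouped into independent patches, and the net baryon number of each
patch is fixed (cf.~Ref.~\cite{OK}). A single patch means global conservation.
Cells that belong to no patch remain grand canonical, and we call them open.

We work to leading order in the size of the patches, as in the subensemble
acceptance method (SAM)~\cite{SAM1,SAM3}. Relative corrections are of the order of
the inverse number of particles in a patch. In what follows, ``fireball'' means
any system of this kind.

\section{Fluctuation observables}\label{sec:obs}

Let $K_1=M$, $K_2=\sigma^2$ and $K_3=S\sigma^3$ be the cumulants of the number $X$
of accepted protons. The factorial cumulants are $F_1=K_1$, $F_2=K_2-K_1$ and
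$F_3=K_3-3K_2+2K_1$.

We use one published result, Eqs.~(2.31)--(2.33) of Ref.~\cite{SAM3}, which can be
stated as follows. At fixed net baryon number $B$ the mean of $X$ is unchanged.
Its second and third cumulants are the grand canonical cumulants of $X-cB$, where
$c={\rm Cov}(X,B)/{\rm Var}(B)$. We apply this to each patch. For open cells $c=0$.

Write $\tot{f}=\sum_iN_if_i$, and in each cell put
\begin{equation}
\beta=1-\alpha,\qquad \delta=\alpha-c,\qquad y=\omega\delta ,
\end{equation}
with $c$ the value for its patch. Given the number $\mathcal N$ of baryons in a
cell, its contribution to $X-cB$ has mean $\delta\mathcal N$, variance
$\alpha\beta\mathcal N$ and third cumulant $\alpha\beta(2\beta-1)\mathcal N$.
Averaging over $\mathcal N$ and adding the cells gives
\begin{align}
K_1&=\tot{\alpha},\qquad K_2=\tot{\alpha\beta+y\delta},\label{eq:K2}\\
K_3&=\tot{sy\delta^2+3\alpha\beta y+\alpha\beta(2\beta-1)}.\label{eq:K3}
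\end{align}
An antibaryon cell contributes $+c\mathcal N$ to $X-cB$. It is included in these
formulas by setting $\alpha=0$ and reversing the sign of its $s$.

Within a patch $c=\sum N_i\omega_i\alpha_i/\sum N_i\omega_i$, so $0\le c\le q$ and
$\sum N_iy_i=0$. Hence
\begin{equation}\label{eq:con}
\tot{g(c)\,y}=0\quad\text{for every $g$ with $g(0)=0$}.
\end{equation}
Using this, the factorial cumulants are
\begin{equation}\label{eq:F}
F_2=\tot{\omega\delta^2-\alpha^2},\quad
F_3=\tot{\omega s\delta^3-3\omega\delta\alpha^2+2\alpha^3}.
\end{equation}
Each $F_n$ is homogeneous of degree $n$ in the $\alpha_i$. We define two measurable
ratios $\hat\omega$ and $\hat s$ by
\begin{equation}\label{eq:hat}
\hat\omega=1+\frac{F_2}{qF_1},\qquad
\hat\omega\hat s=1+\frac{3F_2}{qF_1}+\frac{F_3}{q^2F_1}.
\end{equation}
They are the $\sigma^2/M$ and $S\sigma$ of the same fireball with $\alpha_i$
replaced by $\alpha_i/q$. We may therefore set $q=1$ in all proofs. We assume
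$\hat\omega>0$.

\section{Bounds on the van der Waals parameters}\label{sec:bounds}

\subsection{A maximum principle}

For $\Omega\ge1$ consider the triangle
\begin{equation}\label{eq:tri}
\mathcal T_\Omega:\quad \omega>0,\qquad 2\Omega\omega-\Omega^2\le s\le\Omega^2 .
\end{equation}
Its points satisfy $\omega\le\Omega$ and $|s|\le\Omega^2$. The lower edge can be
written as $\omega^2-s\le(\Omega-\omega)^2$. Therefore
$(\omega,s)\in\mathcal T_\Omega$ if and only if $I(\omega,s)\le\Omega$, where
\begin{equation}\label{eq:I}
I(\omega,s)=
\begin{cases}
\max\{1,\ \omega+\sqrt{\omega^2-s}\}, & s\le\omega^2,\\
\max\{1,\ \sqrt s\}, & s\ge\omega^2 .
\end{cases}
\end{equation}
We call $I$ the index, and $\hat I=I(\hat\omega,\hat s)$ the measured index.

\medskip\noindent{\bf Theorem 1.} {\it For every fireball and every local equation
of state,}
\begin{equation}
\hat I\le\max_i I(\omega_i,s_i).
\end{equation}

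\noindent{\it Proof.} Let $\Omega$ be the right-hand side. We show that
$(\hat\omega,\hat s)$ obeys both inequalities of Eq.~(\ref{eq:tri}). In all cells
$\omega\le\Omega$ and $|s|\le\Omega^2$, also after the sign reversal for
antibaryons.

{\it Upper edge.} By Eqs.~(\ref{eq:K2}) and (\ref{eq:K3}),
\begin{equation}
\Omega^2K_2-K_3=\tot{y\delta(\Omega^2-s\delta)
+\alpha\beta(\Omega^2-1+2\alpha-3y)}.
\end{equation}
Here $y\delta\ge0$ and $\Omega^2-s\delta\ge\Omega^2(1-|\delta|)\ge0$. For
$\delta\le0$ both terms are thus nonnegative.

For $\delta>0$ we have $1-\delta\ge\beta$ and $\Omega^2\delta\ge y$, so the first
term is at least $\beta y^2$. Write $y=\alpha w$, with $0<w\le\Omega$. Since
$\alpha\ge\alpha^2$, the two terms together are at least
\[
\beta\alpha^2\left[(w-1)(w-2)+\Omega^2-1\right].
\]
This is nonnegative for $w\le1$. For $w>1$, the inequality $\Omega^2\ge w^2$ shows
that the bracket is at least $(w-1)(2w-1)>0$. Hence $\hat s\le\Omega^2$.

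{\it Lower edge.} We must show that
\[
E\equiv K_3+\Omega^2K_2-2\Omega K_2^2/K_1\ge0 .
\]
Equation~(\ref{eq:con}) gives $K_2=\tot{\alpha(\beta+y)}$, and therefore
\[
K_2^2/K_1=\tot{\alpha(\beta+y)^2}-\tot{\alpha(\beta+y-\hat\omega)^2}.
\]
Insert this and Eqs.~(\ref{eq:K2}) and (\ref{eq:K3}) into $E$. Add
$\Omega^2\tot{c(1-c)y}=0$ and use the identity
$\delta+c(1-c)=\alpha(\beta+2\delta)-\delta^2$. The result is $E=\tot{H}$, with
\begin{align}
H={}&\omega\delta^2(\alpha P+cQ)+2\Omega\alpha(\beta+y-\hat\omega)^2\nonumber\\
&+\alpha\beta(\Omega-1)\left[(\Omega-3)y+\Omega-1+2\alpha\right],\label{eq:H}
\end{align}
where
\[
P=s+\Omega^2-2\Omega\omega,\qquad Q=\Omega^2-s .
\]
In all cells $Q\ge0$. In baryon cells $P\ge0$, and in antibaryon cells $\alpha=0$.
So the first line of Eq.~(\ref{eq:H}) is nonnegative.

Suppose first that $\Omega\le3$. Since $y\le\Omega\alpha$, the square bracket is at
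least
\[
(\Omega-3)\Omega\alpha+\Omega-1+2\alpha
=(\Omega-1)[1+(\Omega-2)\alpha]\ge0 .
\]
Thus $H\ge0$ in every cell.

Now suppose that $\Omega>3$. Put $m=\min(\alpha,c)$ and
$G=(\Omega-1)(\Omega-3)>0$. The three terms of $H$ are bounded below by,
respectively,
\begin{gather*}
m\,\omega\delta^2(P+Q)=2\Omega\,m\,y(\Omega\delta-y),\\
2\Omega\,m\left[y^2+2y(\beta-\hat\omega)\right],\qquad G\,m\,\beta y .
\end{gather*}
The last bound uses $m=\alpha$ when $y<0$. Adding them, and using
$G+4\Omega=\Omega^2+3$, we get $H\ge m\,y\,L(\alpha)$, where
\[
L(\alpha)=2\Omega^2(\alpha-c)+(\Omega^2+3)(1-\alpha)-4\Omega\hat\omega .
\]
At fixed $c$ the function $L$ is increasing, with slope $\Omega^2-3$. Define
$g(c)=c\max\{L(c),0\}$. We claim that $H\ge g(c)y$ in every cell.
\begin{itemize}
\item If $y\le0$, then $m=\alpha\le c$ and $\alpha L(\alpha)\le g(c)$, which gives
the claim.
\item If $y>0$ and $L(c)\ge0$, then $m=c<\alpha$ and $cL(\alpha)\ge g(c)$, which
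gives the claim.
\item If $y>0$ and $L(c)<0$, then $g(c)=0$, and every term of Eq.~(\ref{eq:H}) is
nonnegative.
\end{itemize}
Hence $E\ge\tot{g(c)y}=0$ by Eq.~(\ref{eq:con}). \hfill$\square$

\medskip
The variance alone can be raised or lowered by acceptance and conservation.
Theorem~1 says that these effects, together with inhomogeneity, cannot raise the
index.

\subsection{Attractive interaction}

For a VDWHRG state, Eq.~(\ref{eq:ws}) gives $\omega^2-s=\omega^2\Delta\ge0$. So
\begin{equation}\label{eq:Ivdw}
I=\max\left\{1,\ \frac{1+\sqrt\Delta}{z^2-2u}\right\},
\qquad 1+\sqrt\Delta\le z^2 .
\end{equation}
The inequality follows from $2z+1\le(z+1)^2$. In particular, repulsion alone gives
$I=1$ at every density.

\medskip\noindent{\bf Theorem 2.} {\it (i) If a VDWHRG fireball has $\hat I>1$, then
in at least one cell}
\begin{equation}\label{eq:main}
\frac{2an}{T}\ge z^2-\frac{1+\sqrt\Delta}{\hat I}
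\ge\frac{1-1/\hat I}{(1-bn)^2}.
\end{equation}
{\it (ii) Let $0\le u_*<1/2$ and $\Omega=1/(1-2u_*)$. The pairs
$(\hat\omega,\hat s)$ produced by VDWHRG fireballs with $u\le u_*$ in all cells are
exactly the points of $\mathcal T_\Omega$. The smallest attraction compatible with
the two measured ratios is therefore}
\begin{equation}\label{eq:umin}
u_{\min}=\frac12\left(1-\frac1{\hat I}\right).
\end{equation}

\noindent{\it Proof.} By Theorem~1 some cell has $I\ge\hat I>1$. Inserting
Eq.~(\ref{eq:Ivdw}) gives (i). Here $n$ stands for $\bar n$ if that cell holds
antibaryons.

If $u\le u_*$ in all cells, then $I\le z^2/(z^2-2u)\le\Omega$ in all cells.
Theorem~1 places $(\hat\omega,\hat s)$ in $\mathcal T_\Omega$.

For the converse, take a uniform baryon gas with $b=0$ and $u=u_*$. It has
$\omega=\Omega$ and $s=\Omega^2$. Form one patch in which a fraction $f\in(0,1)$ of
the baryons has $\alpha=1$ and the rest has $\alpha=0$. Then $c=f$, and
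Eqs.~(\ref{eq:K2}) and (\ref{eq:K3}) give the subvolume formulas of
Ref.~\cite{SAM1},
\begin{equation}\label{eq:two}
\hat\omega=\Omega(1-f),\qquad \hat s=\Omega^2(1-2f).
\end{equation}
These points fill the lower edge of $\mathcal T_\Omega$. The end point $f=0$ is
given by an open cell with $\alpha=1$.

Now add a second patch of the same gas with $\alpha=1$ throughout. It increases
$K_1$ by any desired amount and contributes nothing to $K_2$ or $K_3$. This lowers
$\hat\omega$ at fixed $\hat s$ and fills the triangle. \hfill$\square$

\medskip
Equation~(\ref{eq:main}) is a boundary in the $(r,a)$ plane at given local $n$ and
$T$. It plays the role of the fitted contours of Ref.~\cite{SM}, but holds for every
fireball. The optimum in Eq.~(\ref{eq:umin}) is reached at $b=0$, and on the lower
edge it is reached with global conservation alone. Any repulsion in the cell raises
the required attraction.

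In terms of factorial cumulants, $\hat I>1$ is equivalent to
\begin{equation}\label{eq:test}
F_1F_3<2F_2^2\qquad\text{or}\qquad F_3>-2qF_2 .
\end{equation}
Within our class of fireballs, attraction is necessary if and only if one of these
holds. The first condition involves measured quantities only. Its reverse,
$F_1F_3\ge2F_2^2$, is the classical Cauchy-Schwarz inequality for sums of
independent Bernoulli variables. It is saturated by the binomial distribution of an
ideal gas with fixed baryon number and no antibaryons~\cite{BKS}. Theorem~2 converts
the size of a violation into an interaction strength.

The index can reveal attraction that the variance hides. Take the nuclear matter
values $a=329$~MeV\,fm$^3$ and $b=3.42$~fm$^3$~\cite{VGS}, with $n=0.1$~fm$^{-3}$ and
$T=140$~MeV. Then $\omega=0.54$, which looks purely repulsive, while $I=1.11$.

\subsection{Repulsive interaction}

The construction above fills $\mathcal T_\Omega$ with $b=0$. So the two ratios alone
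never require repulsion, because local conservation can imitate it. A bound becomes
possible when conservation is global. Let $N_{\rm tot}$ be the mean number of baryons
plus antibaryons in full phase space. Assume $F_1<qN_{\rm tot}$ and define
\begin{equation}
R=\frac{q+F_2/F_1}{q-F_1/N_{\rm tot}} .
\end{equation}

\noindent{\bf Theorem 3.} {\it Consider a VDWHRG fireball that is a single patch. If
$R<1$, some cell has $bn\ge1-\sqrt R$. If $R>1$, some cell has $an/T\ge(1-1/R)/2$.
Both bounds are optimal given $F_1$, $F_2$ and $N_{\rm tot}$.}

\medskip\noindent{\it Proof.} The value $c$ minimizes $\tot{\omega(\alpha-c')^2}$
over $c'$, so
\[
K_2=\tot{\alpha\beta}+\min_{c'}\tot{\omega(\alpha-c')^2}.
\]
The right-hand side is nondecreasing in each $\omega_i$. When all $\omega_i=1$ it
equals $K_1-K_1^2/N_{\rm tot}$, and $R$ is the ratio of $K_2$ to this value. Hence
\[
\min\{1,\min_i\omega_i\}\le R\le\max\{1,\max_i\omega_i\}.
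\]
Equation~(\ref{eq:ws}) gives $\omega\ge(1-\eta)^2$ and $1/\omega\ge1-2u$, which proves
the two bounds. They are attained by the patch of Eq.~(\ref{eq:two}) with
$f=K_1/N_{\rm tot}$ and $\omega=R$, taking $a=0$ or $b=0$ respectively.
\hfill$\square$

\medskip
Upper bounds on $a$ or $b$ need information on the acceptance profile. If $\alpha$ is
constant over a patch without antibaryons, then $\delta=0$ and the cumulants do not
depend on the interaction.

When the profile is known and the state is uniform, no fit is needed. Consider one
patch of $N$ baryons and no antibaryons. Let $c$, $\mu_2$ and $\mu_3$ be the mean and
the central moments of $\alpha$. Equation~(\ref{eq:F}) becomes
\begin{align}
F_2/N&=(\omega-1)\mu_2-c^2,\nonumber\\
F_3/N&=(\omega s-3\omega+2)\mu_3-6c(\omega-1)\mu_2+2c^3 .
\end{align}
If $\mu_2\mu_3\ne0$, these fix $\omega$, $s$ and $\Delta=1-s/\omega^2$. Since
$2\Delta-1=4(z-\frac12)^3-3(z-\frac12)$, the only root with $z\ge1$ is
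\begin{equation}
z=\tfrac12+\cos\left[\tfrac13\arccos(2\Delta-1)\right],
\end{equation}
with hyperbolic functions for $\Delta>1$. Then
\begin{equation}\label{eq:inv}
b=\frac1n\left(1-\frac1z\right),\qquad
a=\frac{T}{2n}\left(z^2-\frac1\omega\right).
\end{equation}
A VDWHRG solution exists if and only if $\omega>0$, $\Delta\ge0$ and
$\omega z^2\ge1$.

\subsection{Kurtosis}

The enhanced attraction of Ref.~\cite{SM} appears at the energies where
$\kappa\sigma^2$ has a dip. We now show that the model can lower the kurtosis only by
a limited amount at given variance. For a uniform gas the net-baryon susceptibility
ratios are
\begin{equation}\label{eq:net}
\gamma\equiv\frac{\chi_2^B}{\bar\chi_2^B}=\frac{n\omega+\bar n\bar\omega}{n+\bar n},
\qquad
\frac{\chi_4^B}{\chi_2^B}=\frac{n\omega k+\bar n\bar\omega\bar k}
{n\omega+\bar n\bar\omega}.
\end{equation}
Here $\bar\chi_2^B$ is the ideal gas value at the same densities, and
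$\bar\omega,\bar k$ refer to antibaryons.

\medskip\noindent{\bf Theorem 4.} {\it For all $a,b\ge0$,}
\begin{equation}\label{eq:floor}
k\ge-A\,\omega^3,\qquad A=\tfrac{25}{16}(1+\sqrt5)\simeq5.06 ,
\end{equation}
{\it and the constant is optimal. If $\gamma\le1$ and $\bar n\le n/4$, then}
\begin{equation}\label{eq:floor2}
\chi_4^B/\chi_2^B\ge-\max\{A\gamma^3,\ 729/256\}.
\end{equation}

\noindent{\it Proof.} Put $t=1-\Delta=z^2(3-2z)$. Equation~(\ref{eq:k}) reads
\begin{equation}\label{eq:kt}
k/\omega^3=3\omega t^2-2t-6z^2(z-1)^2 .
\end{equation}
Since $\omega\ge1/z^2$, the right-hand side is at least $z^2(6z^2-20z+15)$, with
equality for $a=0$. On $z\ge1$ this polynomial has its minimum $-A$ at
$z=(5+\sqrt5)/4$. This proves Eq.~(\ref{eq:floor}).

The function $h(n)=1/\omega=(1-bn)^{-2}-2an/T$ is convex and $h(0)=1$. If $h(n)<1$,
then also $h(\bar n)\le1$, and $\gamma>1$. So $\gamma\le1$ implies $h(n)\ge1$, and
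convexity gives $h(\bar n)\le h(n)$. Thus $\omega\le\bar\omega$, which means
$\omega\le\gamma$ and $k\ge-A\gamma^3$.

For antibaryons $b\bar n<1/4$, so their $z$ is below $4/3$. Then $t\ge16/27$ and
$6z^2(z-1)^2\le32/27\le2t$. With $x=\bar\omega t$, Eq.~(\ref{eq:kt}) gives
\[
\bar k\ge\frac{x^3(3x-4)}{t^2}\ge-\frac1{t^2}\ge-\frac{729}{256}.
\]
By Eq.~(\ref{eq:net}), $\chi_4^B/\chi_2^B$ is a weighted mean of $k$ and $\bar k$.
\hfill$\square$

\subsection{Comparison with published results}

Pihan {\it et al.}~\cite{Pihan} report $\gamma\simeq0.73$--$0.82$ at
$\sNN=11.5$--$19.6$~GeV and $\gamma\simeq1.06$--$1.07$ at 7.7~GeV, with relative
uncertainties of 5--10\%. At 19.6~GeV they find $\chi_4^B/\chi_2^B=-33\pm14$. The
next two paragraphs use these values and so inherit the assumptions of that analysis.
These include a maximum-entropy sharing of correlations between baryons and
antibaryons, which is not identical to that of the VDWHRG model.

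At 19.6~GeV the ratio $\bar p/p$ is about 0.12~\cite{STAR17}, and we take
$\bar n\le n/4$. With $\gamma\le0.82$, Eq.~(\ref{eq:floor2}) gives
$\chi_4^B/\chi_2^B\ge-2.85$ for all $a$ and $b$. Even $\gamma=1$ lowers this limit
only to $-5.06$. The extracted value is 2.4 standard deviations below the ideal gas
value, and it stays about 2.2 standard deviations below every VDWHRG state with
$\gamma\le0.82$. Van der Waals attraction thus cannot account for the central value
of the dip.

At 11.5--19.6~GeV, the inequality $\omega\le\gamma$ requires
$bn\ge1-\sqrt\gamma\simeq0.09$--$0.15$. For a reference density of 0.1~fm$^{-3}$ this
is $r\gtrsim0.38$--$0.44$~fm. At 7.7~GeV, where antibaryons are negligible, the
central value requires $u\gtrsim0.03$, which is compatible with zero within errors.
At equal $bn$, Eq.~(\ref{eq:inv}) with the central values makes $u$ smaller at
19.6~GeV than at 7.7~GeV, by about 0.14 or more. This ordering is opposite to the one
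found in Ref.~\cite{SM}.

As a worked example of Theorem~2, take $\sigma^2/M=1.22$ and $S\sigma=0.95$. These
are close to the proton ratios reported for central Au-Au collisions at
3~GeV~\cite{STAR3}. Table~\ref{tab} lists the resulting bounds. Including the third
cumulant more than doubles the attraction required by the variance alone.

\begin{table}[h]
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$q$ & $\hat\omega$ & $\hat s$ & $\hat I$ & $(1-1/\hat\omega)/2$ & $u_{\min}$\\
\hline
1 & 1.22 & 0.95 & 1.95 & 0.09 & 0.24\\
1/2 & 1.44 & 0.22 & 2.80 & 0.15 & 0.32\\
\hline
\end{tabular}
\caption{Lower bounds on the largest $an/T$ in the fireball for $\sigma^2/M=1.22$
and $S\sigma=0.95$. The fifth column uses the variance only. The last column is
Eq.~(\ref{eq:umin}).}
\label{tab}
\end{table}

This example is not a claim of attraction at 3~GeV, where volume fluctuations are
known to be large. Let $v_n$ be the $n$th cumulant of the volume divided by the $n$th
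power of its mean. Then~\cite{SFR}
\begin{align}
F_2&=F_2^0+v_2F_1^2,\nonumber\\
F_3&=F_3^0+3v_2F_1F_2^0+v_3F_1^3 ,
\end{align}
and the theorems apply to the fixed-volume values $F_n^0$.

One statement survives without knowledge of $v_2$ and $v_3$ separately. Volume
fluctuations change $F_1F_3-2F_2^2$ by $-v_2F_1^2F_2^0+(v_3-2v_2^2)F_1^4$. Without
attraction, $F_2^0\le0$ and $F_1F_3^0\ge2(F_2^0)^2$. So volume fluctuations cannot
produce the first signal of Eq.~(\ref{eq:test}) unless $v_3<2v_2^2$.

\section{Summary}\label{sec:sum}

We have shown that the index $I$, built from $\sigma^2/M$ and $S\sigma$, cannot be
increased by inhomogeneity, binomial acceptance or baryon number conservation. In the
VDWHRG model this determines the full set of attainable ratios and gives the optimal
bound $an/T\ge(1-1/\hat I)/2$. The bound needs no hydrodynamic input and no knowledge
of the repulsion. With global conservation and a known $N_{\rm tot}$, there is also an
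optimal bound on $bn$. Finally, no choice of $a$ and $b$ reproduces the central value
of $\chi_4^B/\chi_2^B$ extracted at 19.6~GeV together with the extracted variance.

These results are analytic, and we have made no new fit. Evaluating $\hat I$ with
uncertainties at each BES energy remains to be done, and needs the covariance of
$F_2/F_1$ and $F_3/F_1$. The bounds hold at leading order in the system size. They do
not include fluctuations of baryon stopping, the formation of nuclei, or the
conservation of other charges. Whether a similar maximum principle holds for the
fourth cumulant is open.

\end{document}
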